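# A Few Bits Suffice: Maximal-Error Capacity and Dispersion with Cooperation in the Multiple-Access Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximal-error sum-rate of the multiple access channel (MAC) when a cooperation facilitator sends the encoders a fixed number of bits, independent of the blocklength. For almost every discrete memoryless MAC, finitely many bits raise the maximal-error sum-capacity exactly to the average-error sum-capacity. If the optimal input distribution is unique and the inputs are dependent given the output, we also determine the dispersion: it equals the variance due to channel noise alone. Exceptional channels do exist. We give a MAC for which no finite number of bits suffices.

## I. Introduction

A point-to-point code with small average error probability can be made reliable for every message by deleting its worst codewords. This argument fails for the multiple access channel (MAC). The unreliable objects are now message *pairs*, and neither transmitter knows which pair is being sent. Dueck [1] showed that the difficulty is real: the maximal-error capacity region can be strictly smaller than the average-error region of Ahlswede and Liao [2], [3]. No single-letter formula for the maximal-error region is known.

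A cooperation facilitator (CF) [4] can help. It sees both messages and sends the encoders a signal that tells them which codebooks to use. Any positive CF rate makes the two sum-capacities equal [5], and even a constant number of bits can increase a maximal-error capacity [6], [7]. Under average error, Kosut, Effros, and Langberg [8] showed that $K$ signals improve the best known second-order sum-rate by order $\sqrt{\log K/n}$. These results leave a basic question. What *is* the maximal-error sum-capacity with a constant number of bits?

The natural scheme uses $K$ independent codebooks. If one codebook fails on a fraction $2^{-nE}$ of the pairs, then a constant $K$ of order $1/E$ serves every pair. However, $E$ vanishes as the rate approaches capacity, so $K$ must grow without bound. There are two causes. Two codewords may be unfavorably correlated, and a codeword pair may be confusable with another pair.

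We remove both obstacles. For the first, we construct finitely many dependent codebooks whose joint types average exactly to a product distribution, for every message pair. For the second, we choose the CF's signals jointly across all pairs, so that confusable pairs receive different signals. Thus, for almost every MAC, a fixed $K$ attains the average-error sum-capacity under maximal error. A converse identifies the dispersion when the optimal input is unique and the inputs are dependent given the output. Finally, we show that $K$ must depend on the channel, and that for one explicit channel no finite $K$ is enough.

## II. Problem Setup

A MAC $W(y|x_1,x_2)$ has finite alphabets $\mathcal X_1,\mathcal X_2,\mathcal Y$ and is used memorylessly. Logarithms are to base 2, and $Q$ is the standard Gaussian tail function. A facilitated code of blocklength $n$ consists of deterministic maps
$$e:[M_1]\times[M_2]\to[K],\qquad f_j:[M_j]\times[K]\to\mathcal X_j^n\quad(j=1,2),$$
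and a decoder $\mathcal Y^n\to[M_1]\times[M_2]$. For the message pair $m=(m_1,m_2)$, user $j$ sends $f_j(m_j,e(m))$.

Let $R_{\max}(n,\epsilon,K)$ be the largest value of $\frac1n\log(M_1M_2)$ among codes in which *every* message pair has error probability at most $\epsilon$. The maximal-error sum-capacity and, following [9], the dispersion are
$$C_{\max}(K)=\lim_{\epsilon\to0}\limsup_{n\to\infty}R_{\max}(n,\epsilon,K),$$
$$V(K)=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac{n\,\big(C_{\max}(K)-R_{\max}(n,\epsilon,K)\big)^2}{2\ln(1/\epsilon)}.$$
On a deterministic channel, maximal error below 1 means zero error.

The average-error sum-capacity without cooperation is
$$C_{\rm sum}=\max_{p_1p_2}I(X_1,X_2;Y).$$
Let $\mathcal P^\star$ be the set of maximizers. For a product input distribution and $x=(x_1,x_2)$, write
$$i(x;y)=\log\frac{W(y|x)}{p_Y(y)},\qquad i(x_j;y)=\log\frac{p_{Y|X_j}(y|x_j)}{p_Y(y)}.$$
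These densities add over the letters of a sequence. As in [8], let
$$V_1=\operatorname{Var}\big(E[i(X;Y)|X]\big),\qquad V_2=E\big[\operatorname{Var}(i(X;Y)|X)\big].$$
The term $V_1$ comes from the codewords, and $V_2$ comes from the noise.

## III. Main Results

**Theorem 1.** Let $(X_1,X_2)\sim p_1p_2\in\mathcal P^\star$.

(a) If $I(X_1;X_2|Y)>0$, there is a finite $K^\star$ such that, for every $\epsilon\in(0,1/2)$,
$$R_{\max}(n,\epsilon,K^\star)\ge C_{\rm sum}-\sqrt{\frac{V_2}{n}}\,Q^{-1}(\epsilon)-O(n^{-3/4}).$$

(b) If $X_1$ or $X_2$ is a function of $Y$, there is a finite $K^\star$ such that $R_{\max}(n,\epsilon,K^\star)\ge C_{\rm sum}-o(1)$ for every $\epsilon\in(0,1/2)$.

The constant $K^\star$ depends on neither $n$ nor $\epsilon$. The next theorem is a converse.

**Theorem 2.** Let $V=V_2$ if $\mathcal P^\star$ has one element, and let $V=0$ otherwise. For every fixed $K$ and $\epsilon\in(0,1/2)$,
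$$R_{\max}(n,\epsilon,K)\le C_{\rm sum}-\sqrt{\frac Vn}\,Q^{-1}(\epsilon)+c\sqrt{\frac{\log(2K)}{n}}+o(n^{-1/2}),$$
where $c$ depends only on the alphabet sizes.

**Corollary 1.** For any alphabets and Lebesgue-almost every MAC, there is a finite $K^\star$ such that
$$C_{\max}(K)=C_{\rm sum}\quad\text{for all }K\ge K^\star.$$
For every MAC whose optimal input is unique and has $I(X_1;X_2|Y)>0$, we also have $V(K)=V_2$ for all sufficiently large $K$.

*Proof.* Suppose neither part of Theorem 1 applies. Then each input takes at least two values, and the inputs are independent given $Y$. Hence there are $a\ne a'$ and $b\ne b'$ with
$$W(y|a,b)W(y|a',b')=W(y|a,b')W(y|a',b)\quad\text{for all }y.$$
Apart from the trivial case $|\mathcal Y|=1$, these equations define a null set. Both claims now follow from Theorems 1 and 2, using $Q^{-1}(\epsilon)^2\sim2\ln(1/\epsilon)$ for the second. ∎

The null set cannot be ignored. In the *switch MAC*, user $j$ inputs a sign $a_j\in\{\pm1\}$ and a bit $u_j$. The output is
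$$Y=\begin{cases}(a_1,a_2,u_1),&a_1=a_2,\\ (a_1,a_2,u_2),&a_1\ne a_2.\end{cases}$$
Uniform inputs give $C_{\rm sum}=3$.

**Theorem 3.** The switch MAC has $C_{\max}(K)<C_{\rm sum}$ for every finite $K$. Moreover, for every $K$ there is a MAC that satisfies the hypothesis of Theorem 1(a) and has $C_{\max}(K)<C_{\rm sum}$.

**Remark 1.** Theorem 1(b) covers Dueck's channel [1], whose output contains the second input. Theorem 1(a) covers the binary adder channel $Y=X_1+X_2$. There it gives zero-error codes with $\log(M_1M_2)\ge\frac32n-O(n^{1/4})$ and a constant number of CF bits.

**Remark 2.** The proof of Theorem 1(a) reaches every rate pair with $r_1+r_2=C_{\rm sum}$ and $r_j>I(X_j;Y)$, with $K^\star$ depending on the pair. We do not settle the remaining boundary points or find the least $K^\star$. At a fixed $\epsilon$, our bounds determine the second-order coefficient only to within $c\sqrt{\log(2K)}$.

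### A. Comparison to prior work

The equality of the two sum-capacities in [5] uses a number of CF bits that grows with $n$. The results in [6] and [7] show that a constant number of bits can give a positive gain. Corollary 1 determines the capacity for a sufficiently large constant, and Theorem 3 shows that a hypothesis on the channel is necessary.

The bounds in [8] are achievability results for average error. For fixed $K$, their second-order coefficient is the $\epsilon$-quantile of $\sqrt{V_2}Z_0+\sqrt{V_1}\max_{k\in[K]}Z_k$, where the $Z_k$ are independent standard Gaussians. As $\epsilon\to0$, this corresponds to dispersion $V_2+V_1/K$. Theorem 1(a) removes the term $V_1/K$ while meeting the stronger error criterion. Recent second-order results for the Gaussian MAC [10], [11] involve no facilitator.

Several ideas in the proofs have earlier sources. Lemma 1 is a form of antithetic sampling [12], built on the classical orthogonality of circulations and potential differences. Lemma 2 is in the spirit of cuckoo hashing [13] with tabulation hash functions [14]. The choice of rectangle in the proof of Theorem 2 is Kosut's form [15] of Ahlswede's wringing [16]. Lemma 3 is an anti-concentration bound for several inner products at once; for a single inner product, see [17]. Its proof uses a low-information decomposition of a measure, as in [18], [19].

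## IV. Proof of Theorem 1

Restrict the input alphabets to the supports of $p_1$ and $p_2$. We may assume $C_{\rm sum}>0$. Two input pairs then have different output laws. Since both encoders know the CF signal, they can convey it in $O(\log n)$ channel uses with error probability at most $1/n$. We therefore let the decoder know the signal.

Let $n'$ be the remaining blocklength. Put $a=\lceil\sqrt{n'}\rceil$, $b=\lceil\sqrt{a^2-n'}\rceil$, $q_1=a-b$, and $q_2=a+b$. Then $0\le n'-q_1q_2=O(n^{1/4})$. Discarding the excess costs $O(n^{1/4})$ message bits, so from now on we take $n=q_1q_2$, with $q_j\sim\sqrt n$.

Choose types $\tilde p_j=p_j+O(n^{-1/2})$ with denominators $q_j$. Let $N_j=\lceil2/\min_xp_j(x)\rceil$, so that $N_j\tilde p_j(x)\ge1$ for large $n$. Let $K_0=4N_1N_2$.

**Lemma 1.** There are two independent random arrays $(X_1^n(k))_{k\in[K_0]}$ and $(X_2^n(k))_{k\in[K_0]}$ with the following properties.

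1. Each sequence $X_j^n(k)$ is i.i.d. from $\tilde p_j$.
2. With probability one, the average over $k$ of the joint types of $(X_1^n(k),X_2^n(k))$ equals $\tilde p_1\tilde p_2$.

*Proof.* A vector with an integer sum can be rounded at random as follows. Add one uniform variable on $[0,1)$ to all its partial sums, take integer parts, and take differences. The rounding error has mean zero, sum zero, and entries in $(-1,1)$.

Consider the grid $\mathbb Z_{2q_1}\times\mathbb Z_{2q_2}$. Call $(u,v)$ even or odd according to the parity of $u+v$. At each even point, let $\xi(u,v)$ be the error in rounding $uN_1\tilde p_1$. At each odd point, let $\zeta(u,v)$ be the error in rounding $vN_2\tilde p_2$. All roundings are independent. They are well defined on the grid because $q_j\tilde p_j$ is an integer vector.

Each of the $4n$ unit squares has a left and a right even corner, and a bottom and a top odd corner. Give the square the vectors
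$$t_1=N_1\tilde p_1+\xi(\text{right})-\xi(\text{left}),\qquad t_2=N_2\tilde p_2+\zeta(\text{top})-\zeta(\text{bottom}).$$
The entries of $t_j$ are integers greater than $-1$, and they sum to $N_j$. For each square and each user $j$, list $N_j$ symbols with multiplicities $t_j$, in an independent uniformly random order.

Divide the squares into four classes of size $n$ according to the parities of their two coordinates. An index $k$ consists of a class and two positions $\alpha_1\in[N_1]$, $\alpha_2\in[N_2]$. The sequence $X_j^n(k)$ takes symbol $\alpha_j$ from user $j$'s list in each square of that class. Squares in one class have no common corner, and $Et_j=N_j\tilde p_j$. This proves the first property.

The total count of symbol pairs over all $k$ is $\sum t_1t_2^{\mathsf T}$, summed over the squares. Expand this sum. The terms linear in $\xi$ cancel, since each even point is a left corner twice and a right corner twice. The terms linear in $\zeta$ cancel in the same way.

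A product $\xi(P)\zeta(P')^{\mathsf T}$ occurs only if $P$ and $P'$ are adjacent, and then it occurs in the two squares containing the edge $PP'$. If the edge is horizontal, $\xi(P)$ has the same sign in both squares and $\zeta(P')$ has opposite signs. If it is vertical, the reverse holds. These terms therefore cancel too. The sum is $4nN_1N_2\,\tilde p_1\tilde p_2^{\mathsf T}$, which proves the second property. ∎

We will use $J$ independent groups of these arrays. The next lemma assigns a group to each message pair.

Let the *items* be the elements of either $[M_1]$ or $[M_1]\times[M_2]$, and let $M$ be their number. The *indices* of an item are its one or two coordinates, with $[M_1]$ and $[M_2]$ regarded as disjoint. In each group $g\in[J]$, each index has a random label, and all labels are independent. Distinct items have a weight $w_g(m,m')=w_g(m',m)\ge0$, determined by their labels in group $g$. Each item also has a bad event $\mathcal E_g(m)$, determined by its own labels in group $g$.

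**Lemma 2.** Given $\kappa,L>0$, there is a $J$ such that the following holds for all large $n$. Suppose that $2^{\kappa n}\le M_j\le2^{Ln}$, that $\Pr(\mathcal E_g(m))\le2^{-\kappa n}$, and that:

(i) if $m$ and $m'$ share no index, then $E\,w_g(m,m')\le n^{-10}/M$, conditionally on all labels except those of $m'$;

(ii) if the items are pairs and $m_j'\ne m_j$, then $E\,w_g(m,m')\le2^{-\kappa n}/M_j$, conditionally on all labels except those of $m'_j$.

Then, with probability at least $1-2^{-Ln-1}$, there is an assignment $m\mapsto g(m)$ such that, for every $m$, the event $\mathcal E_{g(m)}(m)$ does not occur and
$$\sum_{m'\ne m:\ g(m')=g(m)}w_{g(m)}(m,m')\le\frac2n. \tag{1}$$

The proof is in Appendix A. In both parts below, the label of a message in a group is an independent copy of its user's array from Lemma 1. The CF sends a pair $(g,k)$, so $K^\star=JK_0$. Each encoder then transmits sequence $k$ of its label in group $g$.

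For the rest of this section, $x=(x_1,x_2)$ and $y$ denote length-$n$ sequences, and information densities are computed under $\tilde p_1\tilde p_2$.

*Part (a).* Independence of the inputs gives
$$C_{\rm sum}=I(X_1;Y)+I(X_2;Y)+I(X_1;X_2|Y).$$
We can therefore fix $r_j>I(X_j;Y)$ with $r_1+r_2=C_{\rm sum}$.

Let $\mu(x)$ and $\sigma^2(x)$ be the mean and variance of $i(x;Y^n)$ when $x$ is sent. Both are linear in the joint type of $x$. At the type $\tilde p_1\tilde p_2$, they equal $nC_{\rm sum}-O(1)$ and $nV_2+O(\sqrt n)$. The first estimate holds because mutual information is smooth and stationary at $p_1p_2$ on the restricted alphabets.

Put $z=Q^{-1}(\epsilon)>0$. For each message pair $m$ and group $g$, let $x_g(m)$ be the one of its $K_0$ codeword pairs that maximizes
$$\mu(x)-\frac{z\,\sigma^2(x)}{2\sqrt{nV_2}}.$$
If $V_2=0$, maximize $\mu(x)$ instead; in that case $\sigma^2(x)=O(1)$ for all $x$. The maximum is at least the average, which Lemma 1 fixes. Using $\sigma\le t/2+\sigma^2/(2t)$ with $t=\sqrt{nV_2}$ when $V_2>0$, we find that every selected pair satisfies
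$$\mu(x)-z\sigma(x)\ge nC_{\rm sum}-z\sqrt{nV_2}-O(1). \tag{2}$$

Let $\mathcal E_g(m)$ be the event that the joint type of $x_g(m)$ lies outside a small fixed neighborhood of $p_1p_2$. Choose the neighborhood, and then $0<\kappa<\min_jr_j$, so that for large $n$ every $x$ with type in the neighborhood has
$$\sigma^2(x)\ge nV_2/2,\qquad E[i(x_j;Y^n)\mid x]\le n(r_j-2\kappa). \tag{3}$$
By Hoeffding's inequality and a union bound over $k$, we can also ensure $\Pr(\mathcal E_g(m))\le2^{-\kappa n}$. These choices do not depend on $\epsilon$.

Set $\gamma=nC_{\rm sum}-z\sqrt{nV_2}-n^{1/4}$. Choose $\log M_j=nr_j-O(\sqrt n)$ so that
$$2K_0M_1M_2\,2^{-\gamma}\le n^{-10}, \tag{4}$$
with equality up to a constant factor. Define
$$D(x)=\{y:\ i(x;y)\ge\gamma,\ \ i(x_j;y)\le\log M_j-\kappa n\ \text{ for }j=1,2\},$$
$$w(x,x')=\sum_{y\in D(x)\cap D(x')}\big[W^n(y|x)+W^n(y|x')\big],$$
and let $w_g(m,m')=w(x_g(m),x_g(m'))$.

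We check the hypotheses of Lemma 2. Let $X'=(X_1',X_2')$ be i.i.d. from $\tilde p_1\tilde p_2$, with output law $\tilde p_Y^n$. Markov's inequality gives $\Pr(y\in D(X'))\le2^{-\gamma}$. Also $\tilde p_Y^n(D(x))\le2^{-\gamma}$. Hence, for every fixed $x$,
$$E\,w(x,X')\le2\cdot2^{-\gamma}. \tag{5}$$

Now fix $x_1'$ as well. Only outputs with $2^{i(x_1';y)}\le M_12^{-\kappa n}$ contribute to the weight. For such $y$,
$$\Pr\big(y\in D(x_1',X_2')\big)\le M_12^{-\kappa n-\gamma},\qquad E\,W^n(y|x_1',X_2')\le M_12^{-\kappa n}\tilde p_Y^n(y).$$
Therefore
$$E\,w\big(x,(x_1',X_2')\big)\le2M_12^{-\kappa n-\gamma}, \tag{6}$$
and the same holds with the users exchanged. Bound $w_g(m,m')$ by the sum of the weights over all $K_0$ codeword pairs of $m'$. Then (4)–(6) give (i) and (ii).

Fix labels and an assignment satisfying Lemma 2. For the message pair $m$, the CF selects $x_{g(m)}(m)$. Knowing $g$, the decoder outputs the unique $m'$ with $g(m')=g$ and $Y^n\in D(x_g(m'))$.

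Suppose $x=x_{g(m)}(m)$ is sent. If $V_2>0$, then (2), (3), and the Berry–Esseen theorem give
$$\Pr(i(x;Y^n)<\gamma)\le Q\big(z+\Omega(n^{-1/4})\big)+O(n^{-1/2})\le\epsilon-\Omega(n^{-1/4}).$$
If $V_2=0$, Chebyshev's inequality bounds this probability by $O(n^{-1/2})$. By (3) and Hoeffding's inequality, the other two tests defining $D(x)$ fail with exponentially small probability.

By (1), the probability that the output lies both in $D(x)$ and in a competing region is at most $2/n$. Conveying the signal adds at most $1/n$. For large $n$, the total is below $\epsilon$ for every $m$. Finally, $\log(M_1M_2)=\gamma-O(\log n)$, which proves (a).

*Part (b).* Suppose $X_2$ is a function of $Y$. Then $C_{\rm sum}=r_1+r_2$, where $r_1=I(X_1;Y|X_2)$ and $r_2=H(X_2)$. If either rate is zero, a point-to-point code suffices. Otherwise put $\kappa=r_1/2$, fix a small $\delta>0$, and let $M_j=\lfloor2^{n(r_j-\delta)}\rfloor$.

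Draw labels for $2M_2$ messages of user 2. By typicality, a given message shares its codeword with another message under some signal with probability $o(1)$. We can therefore fix $M_2$ messages whose codewords are distinct under each signal. The decoder then reads $m_2$ from the output.

For each $m_2$, apply Lemma 2 to the items $[M_1]$, with no bad events. Let $i(x_1;y|x_2)=i(x;y)-i(x_2;y)$. In each group, select the $k$ that maximizes $E[i(x_1;Y^n|x_2)\mid x]$. By Lemma 1, this mean is at least $nr_1-o(n)$. The output therefore lies in
$$D(x)=\{y:\ i(x_1;y|x_2)\ge\log M_1+\delta n/2\}$$
with probability $1-o(1)$, uniformly over message pairs.

Define the weight as in part (a) when two items select the same $k$, and as zero otherwise. The argument for (5), conditioned on $x_2$, bounds its mean by $2\cdot2^{-\delta n/2}/M_1$. Thus (i) holds. Take $L=C_{\rm sum}$. A union bound over $m_2$ gives labels for which all the assignments exist, and the maximal error tends to zero. Since $J$ does not depend on $\delta$, this proves (b). ∎

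## V. Proof of Theorem 2

Fix a code with maximal error $\epsilon$, a small $\eta>0$, and $0<z<Q^{-1}(\epsilon)$.

If the optimal input is unique, let $v(x)=\operatorname{Var}(i(x;Y)|X=x)$ on its support, and let $v(x)=0$ elsewhere. If it is not unique, let $v\equiv0$. Call a message pair *high* if its transmitted sequence $x^n$ satisfies $\sum_tv(x_t)\ge n(V-\sqrt\eta)$, and *low* otherwise. There is a set $G$, containing at least a fraction $1/(2K)$ of all pairs, whose members use one signal $k$ and are all high or all low.

Let $\delta=\sqrt{\log(2K)/n}$. Choose a nonempty rectangle $\mathcal R=\mathcal A\times\mathcal B$ of message pairs that maximizes
$$\frac{|G\cap\mathcal R|}{|\mathcal R|}\left(\frac{|\mathcal R|}{M_1M_2}\right)^{\delta}.$$
Put $G'=G\cap\mathcal R$. The maximum is at least $1/(2K)$. Hence $|\mathcal R|\ge M_1M_2(2K)^{-1/\delta}$, and so
$$|G'|\ge\frac{M_1M_2}{2K}\left(\frac{|\mathcal R|}{M_1M_2}\right)^{1-\delta}\ge M_1M_2(2K)^{-1/\delta}. \tag{7}$$

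Use the codebooks of signal $k$. Let $\pi_t$ and $P_t$ be the laws of the input pair at time $t$ when the messages are uniform on $\mathcal R$ and on $G'$, respectively. Each $\pi_t$ is a product distribution. Fixing the input pair at time $t$ defines a subrectangle, so maximality gives
$$P_t(x)\le\pi_t(x)^{1-\delta}\le\pi_t(x)+\delta\,\pi_t(x)^{1-\delta}\ln\frac1{\pi_t(x)}. \tag{8}$$

Let $q_t$ be the output law of $\pi_t$, mixed with weight $1/n$ with the uniform law. Then $0\le D(W_x\|q_t)\le\log(1/\pi_t(x))+O(1/n)$.

For $m\in G'$, let $D_m$ and $\sigma_m^2$ be the mean and variance, when $m$ is sent, of
$$\Lambda_m=\sum_t\log\frac{W(Y_t|x_t)}{q_t(Y_t)}.$$
Write $I(\pi_t)$ for the mutual information at input $\pi_t$. The function $u^{1/2}\ln^2u$ is bounded on $(0,1]$. By (8), the average of $D_m$ over $G'$ is therefore at most
$$B=\sum_tI(\pi_t)+c'n\delta+O(1),$$
where $c'$ depends only on the alphabet sizes. Since $D_m\ge0$, at least a fraction $1/(B+1)$ of $G'$ has $D_m\le B+1$.

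There is a constant $\beta>0$ such that, for large $n$ and all $m\in G'$,
$$\Pr\big(\Lambda_m\le D_m-z\sigma_m+(z+2)n^{1/4}\big)\ge\epsilon+\beta. \tag{9}$$
If $\sigma_m\ge n^{1/4}$, this follows from the Berry–Esseen theorem, because the summands are $O(\log n)$ and $Q(z)>\epsilon$. Otherwise, Chebyshev's inequality makes the probability at least $3/4$.

Let $\sigma_*=\min_{m\in G'}\sigma_m$. By (9), each $m\in G'$ with $D_m\le B+1$ has a decoding set whose probability under $\prod_tq_t$ is at least $2^{-B+z\sigma_*-O(n^{1/4})}$. Decoding sets are disjoint. Together with (7), this gives
$$\log(M_1M_2)\le\sum_tI(\pi_t)-z\sigma_*+(c'+1)\sqrt{n\log(2K)}+O(n^{1/4}). \tag{10}$$
Since $I(\pi_t)\le C_{\rm sum}$, the theorem follows when $V=0$.

Now suppose the optimal input $p_1p_2$ is unique. If at least $\eta n$ of the $\pi_t$ are farther than $\eta$ from it, compactness gives $\sum_tI(\pi_t)\le nC_{\rm sum}-\Omega(n)$. Then (10) is stronger than required.

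Otherwise, (8) shows that the average of the $P_t$ is within $O(\eta)$ of $p_1p_2$. The average of $\sum_tv(x_t)$ over $G'$ is then at least $n(V-O(\eta))$. For small $\eta$, it follows that the pairs in $G$ are high. Moreover, $q_t$ is within $O(\eta)$ of the optimal output law for all but $\eta n$ times. Thus $\sigma_*^2\ge n(V-O(\sqrt\eta))$. Substitute this in (10). After $n\to\infty$, let $\eta\to0$ and $z\to Q^{-1}(\epsilon)$. ∎

## VI. Proof of Theorem 3

In the switch MAC, positive correlation between the two sign sequences hurts user 2, and negative correlation hurts user 1. The CF must therefore find a signal under which the correlation is nearly zero. The following lemma, proved in Appendix B, shows that this fails for too many message pairs.

**Lemma 3.** For each $K$ there is a constant $c_K$ such that the following holds for all sufficiently small $\eta>0$ and all large $n$. Let $A$ and $B$ be independent finite random variables. Let $\phi_k(A),\psi_k(B)\in\{\pm1\}^n$ for $k\in[K]$, and suppose that each of these vectors takes any given value with probability at most $2^{-0.99n}$. Then
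$$\Pr\Big(\min_k|\langle\phi_k(A),\psi_k(B)\rangle|\ge\eta n\Big)\ge2^{-c_K\eta^2n}.$$

Suppose that $C_{\max}(K)=3$. Along a sequence of blocklengths, there are then codes with $M_1M_2=2^{3n-o(n)}$ in which distinct message pairs have distinct outputs. Let $\phi_k(m_1)$ and $\psi_k(m_2)$ be the sign sequences under signal $k$. Let $s(m)$ be the inner product of the sign sequences actually sent for $m$.

Fix $m_2$ and the signal. The output is determined by user 1's signs and by its bits at the $(n+s(m))/2$ positions where the signs agree. Counting outputs, and arguing symmetrically for user 2, gives for every real $t$
$$\#\{m:s(m)\le tn\}\le KM_22^{n(3+t)/2},\qquad \#\{m:s(m)\ge-tn\}\le KM_12^{n(3+t)/2}. \tag{11}$$

For any $t>0$, only an exponentially small fraction of the $2^{3n}$ outputs have an inner product of absolute value above $tn$. Hence at least half of the pairs have $|s(m)|\le tn$. By (11), $M_j\le2K2^{n(3+t)/2}$. Since $t$ is arbitrary, $M_j=2^{3n/2+o(n)}$ for both users. Applying (11) with $t=-\eta$ now shows that
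$$\text{the fraction of pairs with }|s(m)|\ge\eta n\text{ is at most }2^{-\eta n/2+o(n)}. \tag{12}$$

Call a signal *heavy* for a message if, under that signal, at least a fraction $2^{-0.995n}$ of the same user's messages share its sign sequence. For each user and signal there are at most $2^{0.995n}$ such sign sequences. Counting outputs shows that at most $2K2^{2.995n}$ pairs use a signal that is heavy for one of their messages.

For each user, keep a set containing at least a fraction $2^{-K}$ of the messages, on which the set of heavy signals is constant. Let $A$ and $B$ be independent and uniform on these two sets. Let $\mathcal K$ be the set of signals that are heavy for neither user.

For large $n$, Lemma 3 applies to the signals in $\mathcal K$. Hence at least a fraction $2^{-c_K\eta^2n-2K}$ of all pairs lie in the product of the two sets and satisfy
$$|\langle\phi_k(m_1),\psi_k(m_2)\rangle|\ge\eta n\quad\text{for all }k\in\mathcal K.$$
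This is trivial if $\mathcal K$ is empty. Each such pair either uses a heavy signal or is counted in (12). Therefore
$$c_K\eta^2\ge\min\{0.005,\ \eta/2\},$$
which is false for small $\eta$. Thus $C_{\max}(K)=3-\Delta_K$ for some $\Delta_K>0$.

For the second claim, place $r$ switch MACs in parallel with one binary modulo-2 adder. Uniform inputs give $C_{\rm sum}=3r+1$ and $I(X_1;X_2|Y)=1$. One extra use of the switch MAC can simulate the adder, since its output contains both signs. The maximal-error sum-capacity with $K$ signals is therefore at most $(r+1)(3-\Delta_K)$. This is less than $3r+1$ for large $r$. ∎

## Appendix A: Proof of Lemma 2

Say that two items *conflict in group $g$* if they share no index and $w_g(m,m')\ge n^{-4}$. We use two consequences of (i) and (ii).

First, condition on all labels except the group-$g$ label of one index of either item. By symmetry of the weights and Markov's inequality, the probability of a conflict is at most
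$$n^42^{-\kappa n}. \tag{13}$$

Second, let $\mathcal I$ be a set of at most $2n+2$ indices that includes those of $m$. Conditionally on the labels in $\mathcal I$,
$$E\sum_{m'\text{ with an index outside }\mathcal I}w_g(m,m')\le n^{-10}+(2n+2)2^{-\kappa n}\le2n^{-10}. \tag{14}$$
At most $2n^2$ items have all their indices in $\mathcal I$.

*Step 1: Most groups are usable.* Call $g$ *usable* for $m$ if $\mathcal E_g(m)$ does not occur and the items that do not conflict with $m$ in $g$ have total weight at most $2/n$.

By (ii), the items sharing an index with $m$ contribute more than $1/n$ with probability at most $2n2^{-\kappa n}$. Let $S$ be the contribution of the remaining nonconflicting items. Each term of $S$ is below $n^{-4}$.

Expand $S^n$ and sum over its factors from last to first, each time conditioning on the labels of $m$ and of the earlier items. Items with a new index contribute at most $2n^{-10}$ in expectation, by (14). The others contribute at most $2n^2\cdot n^{-4}$. Thus $ES^n\le(3n^{-2})^n$, and $\Pr(S>1/n)\le(3/n)^n$.

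A group is therefore unusable for $m$ with probability at most $2^{-\kappa n/2}$, independently across groups. Except with probability
$$M2^J2^{-\kappa nJ/4}, \tag{15}$$
every item has at least $J/2$ usable groups.

*Step 2: Components are small.* Join two items if they conflict in some group. Suppose a connected component involves more than $2n+2$ indices. Let $\mathcal I$ start as the index set of one of its items. By connectivity, some item with all indices in $\mathcal I$ conflicts with an item that has an index outside $\mathcal I$. Add the new indices to $\mathcal I$. This step can be repeated $n$ times.

By (14) and Markov's inequality, the conditional expected number of ways to take each step is at most $2n^2\cdot J\cdot n^4\cdot2n^{-10}$. So, except with probability
$$M(4Jn^{-4})^n, \tag{16}$$
every component involves at most $2n+2$ indices.

*Step 3: There is no core.* A *core* is a nonempty set of items, each of which conflicts with another member in at least $J/2$ groups. If a core exists, then a connected core exists. Outside the event of Step 2, it involves $s\le2n+2$ indices.

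Each of these indices takes part in a conflict within the core in at least $J/2$ groups. In each group, greedily list such conflicts so that each has an index absent from the earlier conflicts listed for that group. A conflict involves at most four indices, so the lists contain at least $sJ/8$ conflicts in total.

Every listed conflict depends on a label on which no earlier one depends. Thus (13) applies to each in turn. There are at most $2^{(Ln+1)s}$ choices for the indices and at most $Js^4$ choices for each conflict. The probability that such a core exists is at most
$$\sum_{s\ge1}\Big[2^{Ln+1}\big(J(2n+2)^4n^42^{-\kappa n}\big)^{J/8}\Big]^s. \tag{17}$$
If $J>16L/\kappa$, then (15)–(17) sum to less than $2^{-Ln-1}$ for large $n$.

*Step 4: The assignment.* Suppose none of the three exceptional events occurs. Every nonempty set of items has a member that conflicts with other members in fewer than $J/2$ groups. That member has a usable group in which it conflicts with no other member. Assign it this group, remove it, and repeat.

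If two items receive the same group, the one removed first has no conflict with the other in that group. Usability now gives (1). ∎

## Appendix B: Proof of Lemma 3

We construct a coupling of $A$ and $B$ with mutual information $O(\eta^2n)$, under which the desired event has constant probability. Mutual information and divergence are in nats in this appendix. Let $s_k=\langle\phi_k,\psi_k\rangle$. We first record three facts.

*A variance bound.* Let $\phi$ and $\psi$ be random sign vectors, each with entropy at least $0.98n$ bits. Let their covariance matrices be $\Sigma$ and $\Sigma'$. Then
$$\operatorname{tr}(\Sigma\Sigma')\ge n/20. \tag{18}$$
To see this, add independent uniform noise on $(-1,1)^n$ to $\phi$. The sum has differential entropy at least $1.98n$ bits. The Gaussian entropy bound gives
$$\det(\Sigma+I/3)^{1/n}\ge\frac{2^{3.96}}{2\pi e}>0.91,$$
and likewise for $\Sigma'$. By the arithmetic–geometric mean inequality,
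$$0.91^2n\le\operatorname{tr}\big((\Sigma+I/3)(\Sigma'+I/3)\big)\le\operatorname{tr}(\Sigma\Sigma')+7n/9.$$
This proves (18).

*A decomposition.* Let $\Phi=(\phi_1,\dots,\phi_K)$ and fix $\lambda>0$. Call a law of $A$ *regular* if every jointly distributed finite random variable $Z$ satisfies
$$E\big\|E[\Phi|Z]-E\Phi\big\|^2\le\lambda I(A;Z). \tag{19}$$
Every law $P$ is a mixture of regular laws, each bounded pointwise by $e^{4Kn/\lambda}P$.

Indeed, choose $U$ to minimize $E\|\Phi-E[\Phi|U]\|^2+\lambda I(A;U)$. A finite minimizer exists by Carathéodory's theorem and compactness. Each conditional law is regular, since otherwise refining $U$ would reduce the objective. The rate-distortion optimality condition gives
$$p(u|a)\propto p(u)\exp\big(-\|\Phi(a)-E[\Phi|U=u]\|^2/\lambda\big).$$
All squared distances lie in $[0,4Kn]$, so $p(u|a)/p(u)\le e^{4Kn/\lambda}$. The same definition and decomposition apply to $B$.

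*A fluctuation bound.* If $A$ and $B$ have regular laws, then under any coupling
$$E\big(s_k-\langle E\phi_k,E\psi_k\rangle\big)^2\le2\lambda n\,I(A;B)+O(n\log n). \tag{20}$$
Write the difference as $\langle\phi_k-E\phi_k,\psi_k\rangle+\langle E\phi_k,\psi_k-E\psi_k\rangle$.

The first term is a function of $Z=(B,s_k)$, so it equals $\langle E[\phi_k|Z]-E\phi_k,\psi_k\rangle$. By Cauchy–Schwarz and (19), its second moment is at most $\lambda n(I(A;B)+\ln(n+1))$.

For the second term, let $Z$ be its integer part. The term is within 1 of its conditional mean given $Z$, and $Z$ takes $O(n)$ values. Regularity of $B$ bounds its second moment by $O(n\log n)$. This proves (20).

*The coupling.* Let $T=\lfloor n/(400K)\rfloor$. Choose $\lambda\ge1$ with $e^{4K(K+1)/\lambda}\le2^{0.005}$. Put $\tau_k=\tau\rho^{k-1}$, where $0<\tau\le1/4$ and $\rho\le1/2$ is fixed below.

We maintain a current law for each of $A$ and $B$, starting from the given laws. To *regularize* is to replace each current law, independently, by a random component of its decomposition.

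For $k=1,\dots,K$, stage $k$ begins by regularizing. Let $\mathcal H_k$ be the history at this point. Let $\hat s_l^{(k)}$ be the inner product of the current means of $\phi_l$ and $\psi_l$. Let $\omega_k\in\{\pm1\}$ be the sign of $\hat s_k^{(k)}$, chosen arbitrarily at zero. Then repeat the following step $T$ times.

Choose a uniform coordinate $t$. Let $p$ and $p'$ be the current laws of $\phi_{k,t}$ and $\psi_{k,t}$, with means $\bar\alpha$ and $\bar\beta$. Draw $(\alpha,\beta)$ from
$$p(\alpha)p'(\beta)\big[1+\omega_k\tau_k(\alpha-\bar\alpha)(\beta-\bar\beta)\big]. \tag{21}$$
Condition the two current laws on $\phi_{k,t}=\alpha$ and $\psi_{k,t}=\beta$, respectively.

After stage $K$, regularize once more. This defines $\mathcal H_{K+1}$ and $\hat s_l^{(K+1)}$. Finally, draw $A$ and $B$ independently from the current laws.

The law (21) has marginals $p$ and $p'$. Its divergence from $pp'$ is at most the corresponding $\chi^2$ divergence, and hence at most $\tau_k^2$. It follows that, given $\mathcal H_k$, the final $A$ and $B$ have the current regular laws as their marginals. They would be independent if all later tilts in (21) were zero. By the chain rule and data processing, their mutual information given any value of $\mathcal H_k$ is at most $T\sum_{j\ge k}\tau_j^2\le n\tau_k^2$.

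In the same way, the whole coupling has the original marginals and satisfies $I(A;B)\le n\tau^2$. By (20), for large $n$,
$$E\big[(s_l-\hat s_l^{(k)})^2\,\big|\,\mathcal H_k\big]\le3\lambda\tau_k^2n^2\qquad(1\le k\le K+1). \tag{22}$$

*The gain in one stage.* Call a stage *normal* if, on each side, the product of the probabilities of the $T$ revealed signs is at least $2^{-2T}$. The reciprocal of this product has conditional mean at most $2^T$. So, given any past, a stage is normal with probability at least $1-2^{1-T}$.

If the stages up to $k$ are normal, the current laws during those stages are at most $2^{0.005n+2KT}\le2^{0.01n}$ times the original laws. All the sign vectors then have entropy at least $0.98n$ bits, and (18) applies.

Let $\Sigma$ and $\Sigma'$ be the current covariance matrices of $\phi_k$ and $\psi_k$. One step moves the mean of $\phi_k$ by $(\alpha-\bar\alpha)\Sigma e_t/\Sigma_{tt}$, interpreted as zero if $\Sigma_{tt}=0$. The analogous formula holds for $\psi_k$. By (21), the expected change in the inner product of the two means is
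$$\omega_k\tau_k\operatorname{tr}(\Sigma\Sigma')/n.$$
The trace is always nonnegative, and regularizing causes no change in expectation.

Put $G_k=\omega_k(\hat s_k^{(k+1)}-\hat s_k^{(k)})$. If the earlier stages were normal, then (18) and (22) give
$$E[G_k|\mathcal H_k]\ge2b\tau_kn,\qquad E[G_k^2|\mathcal H_k]\le12\lambda\tau_k^2n^2,$$
where $b\in(0,1)$ depends only on $K$. By Cauchy–Schwarz,
$$\Pr(G_k\ge b\tau_kn\mid\mathcal H_k)\ge\theta,\qquad\text{where }\theta=\frac{b^2}{12\lambda}.$$
On this event $|\hat s_k^{(k+1)}|\ge b\tau_kn$, by the choice of $\omega_k$. These events hold for all $k$ together with probability at least $\theta^K-o(1)$.

By (22) and Chebyshev's inequality,
$$\Pr\big(|s_k-\hat s_k^{(k+1)}|\ge b\tau_kn/2\big)\le\rho^2/\theta.$$
Choose $\rho^2=\theta^{K+1}/(4K)$, and choose $\tau$ so that $\eta=b\tau\rho^{K-1}/2$. For large $n$, the event $\{\min_k|s_k|\ge\eta n\}$ then has probability at least $\theta^K/2$ under the coupling.

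Let $P_0$ be its probability when $A$ and $B$ are independent. Data processing gives
$$\frac{\theta^K}{2}\ln\frac1{P_0}\le n\tau^2+\ln2.$$
Since $\theta$ and $\tau/\eta$ depend only on $K$, the lemma follows. ∎
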